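\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newcommand\cl[1]{\overline{#1}}
\newcommand\G{{\mathbb G}}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\PP{{\mathbb P}}
\newcommand\I{{\mathcal I}}
\newcommand\U{{\mathcal U}}
\newcommand\A{{\mathcal A}}
\newcommand\B{{\mathcal B}}
\newcommand\NN{{\mathcal N}}
\newcommand\nwd{\mathbf{nwd}}
\newcommand\C{{\mathfrak c}}
\newcommand\PFA{{\sf PFA}}
\newcommand\IIA{{\sf IIA}}
\newcommand\rs{{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}

\title{Metrization of Baire groups under the Proper Forcing Axiom}
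\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the Proper Forcing Axiom gives metrization theorems for
Baire topological groups. It implies that a separable Baire group is
metrizable whenever it is sequential or its finite powers are countably
tight, that the Polish groups are exactly the separable complete Baire
groups of countable tightness, and that every countably tight Baire
topological vector space is Fr\'echet--Urysohn, with all separable
subspaces metrizable.

We also construct a single space from $\diamondsuit$ for which all of
these statements fail, and pose some questions.
\end{abstract}
\maketitle

\section*{Introduction}

In this paper we prove that, under the Proper Forcing Axiom (\PFA),
Baire category can take the place of compactness in the metrization of
topological groups. The main results are the following consequences of
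\PFA.
\begin{itemize}
\item A separable Baire group is metrizable if and only if it is
  sequential, if and only if all of its finite powers have countable
  tightness.
\item A topological group is Polish if and only if it is separable,
  complete, Baire and countably tight.
\item In a Baire Fr\'echet group of any size, and in a countably tight
  Baire topological vector space of any size, all separable subspaces
  are metrizable. In particular every such vector space is Fr\'echet.
\end{itemize}
Throughout, `Fr\'echet' means Fr\'echet--Urysohn.

A compact group of countable tightness is metrizable. Much of the work
on convergence in groups asks how far compactness can be relaxed in
this theorem. Malykhin's problem drops it entirely, and asks whether
separable Fr\'echet groups are metrizable. Hru\v s\'ak and
Ramos-Garc\'ia \cite{HR} built a model in which they are. Shibakov
\cite{Sh} adapted their method to sequential groups, and Hru\v s\'ak
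and Shibakov \cite{HS} extracted from it the Invariant Ideal Axiom
\IIA, under which every countable sequential group is metrizable or
$k_\omega$. Applications of \IIA\ to other classes of groups appear in
\cite{HS2}.

This theory has two limitations. First, it requires
$\mathfrak p=\omega_1$. When $\mathfrak p>\omega_1$, every countable
dense subgroup of $2^{\omega_1}$ is Fr\'echet and not metrizable, so
\IIA\ contradicts the standard forcing axioms. Second, its methods
depend on a supply of convergent sequences, which countable tightness
does not provide. We show that both limitations can be overcome for
Baire groups. For instance, under \PFA\ the counterexamples to
Malykhin's problem are all meager in themselves.

The known ZFC metrization theorems for Baire groups assume some kind of
countable network. Gabriyelyan and K\k{a}kol \cite{GK} proved that a
Baire group with the strong Pytkeev property is metrizable, and a
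separable Baire group with a countable network is metrizable as well
(see \cite{GK}). Countable tightness is much weaker, and it does not
suffice in ZFC. Under CH there is a hereditarily separable countably
compact group that is not metrizable \cite{HJ}, and under
$\diamondsuit$ there are countably compact sequential groups that are
not Fr\'echet \cite{SS}. For Fr\'echet groups the consistency of our
conclusion is already contained in \cite{HR}, and what is new is that
it follows from \PFA. For the theorems that assume only tightness we
know of no earlier consistency proof.

Our main tool is a separation principle, which produces a sequence of
neighborhoods $U_\alpha$ and a set $A=\bigcup_{\alpha<\omega_1}A_\alpha$
with $U_\alpha\cap A_\alpha=\varnothing$. If $A$ accumulates at the
identity, countable tightness fails. Accumulation involves all
neighborhoods, so it cannot be arranged by meeting $\omega_1$ dense
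sets. Instead we give $A$ a shape that makes it accumulate by a
counting argument, and use category to show that the forcing which adds
a set of this shape is proper.

Three ideas come from earlier work. The forcing uses Todor\v cevi\'c's
method of models as side conditions, as in the solution of the S-space
problem (see \cite{To}). The counting argument is the one that shows
that the square of the sequential fan with $\omega_1$ spines is not
countably tight (see \cite{GT}). The use of nowhere dense sets, together
with the equality of character and $\pi$-character in groups, follows
\cite{HR}.

One case is left open. We do not know whether countable tightness of
the group alone suffices for every separable Baire group. We prove that
the completion of a counterexample would have a compact subgroup of
countable character.

\section{Preliminaries}

All groups and vector spaces are Hausdorff. Our reference for
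topological groups is \cite{AT}. \emph{Complete} means Ra\u{\i}kov
complete, and $\widehat\G$ is the Ra\u{\i}kov completion of $\G$. We
write $\U$ for the family of open symmetric neighborhoods of the
identity $1$ of $\G$, and $\nwd$ for the family of nowhere dense subsets
of $\G$. A \emph{null sequence} is a sequence converging to $1$.

A group $\G$ is \emph{$\omega$-narrow} if for each $V\in\U$ there is a
countable $E$ with $\G=VE$. Separable, Lindel\"of and precompact groups
are $\omega$-narrow. Every uncountable subset of such a group contains
distinct $x,y$ in the same set $Ve$, and so with $xy^{-1}\in V^2$.

A compact set $C$ has \emph{countable character} in a space if there
are countably many neighborhoods of $C$ such that every open set
containing $C$ contains one of them. A group is \emph{almost metrizable}
if it has a compact subgroup of countable character.

\begin{prop}\label{facts}\
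\begin{enumerate}
\item {\rm(see \cite{AT})} First countable groups are metrizable. The
  closure of a metrizable subgroup is metrizable. Compact groups of
  countable tightness are metrizable.
\item {\rm(Nyikos \cite{Ny})} If $S_i$, $i\in\omega$, are nontrivial
  null sequences in a Fr\'echet group, then some null sequence meets
  infinitely many $S_i$.
\item {\rm(K\k{a}kol and S\'anchez Ruiz, see \cite{GOR})} Every
  sequentially complete Fr\'echet locally convex space is Baire.
\end{enumerate}
\end{prop}

By (1), if all countable subgroups of $\G$ are metrizable, then so are
all separable subspaces. If in addition $\G$ is countably tight, then it
is Fr\'echet.

In each argument we fix a sufficiently large regular cardinal $\theta$
and finitely many parameters, including $\G$ with its topology and
operations. A \emph{model} is a countable elementary submodel of
$H(\theta)$ containing these parameters. Countable elements of a model
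are subsets of it, so $\in$ is transitive on models.

Let $\I$ be a family of subsets of a set $X$. For $B\subseteq X^n$ and
a finite sequence $\sigma$, put $B_\sigma=\{\tau:\sigma^\frown\tau\in B\}$.
The \emph{Fubini powers} of $\I$ are defined by $\I^{(0)}=\{\varnothing\}$
and
$$B\in\I^{(n+1)}\iff\{x\in X:B_x\notin\I^{(n)}\}\in\I
\qquad(B\subseteq X^{n+1}).$$
If $B\subseteq X^n$ and $\sigma\in X^n$, then $\sigma\in B$ exactly when
$B_\sigma\notin\I^{(0)}$.

A point of $X$ is \emph{$\I$-generic over $N$} if it belongs to no
member of $\I\cap N$. A finite or infinite sequence $\langle x_i\rangle$
is \emph{iteratively $\I$-generic over $N$} if there are models
$N\subseteq M_0\subseteq M_1\subseteq\cdots$ such that $x_i$ is
$\I$-generic over $M_i$, and $x_j\in M_i$ for $j<i$. When $\I=\nwd$ we
say simply \emph{generic}. In a Baire group the points generic over a
given model are dense.

\begin{lemma}\label{fubini}
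Suppose that $X,\I\in N$. A sequence of length $n$ that is iteratively
$\I$-generic over $N$ belongs to no member of $\I^{(n)}\cap N$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Let $B\in\I^{(n+1)}\cap N$ and let
$\langle x_0,\dots,x_n\rangle$ be iteratively $\I$-generic over $N$. The
set $\{x:B_x\notin\I^{(n)}\}$ belongs to $\I\cap N$, so
$B_{x_0}\in\I^{(n)}$. If $n=0$, we are done. Otherwise $B_{x_0}\in M_1$,
and the inductive hypothesis applies to $\langle x_1,\dots,x_n\rangle$
over $M_1$.
\end{proof}

\section{A separation principle}

\subsection{Separation systems}
All of our uses of proper forcing go through the next definition.

\begin{definition}\label{system}
A \emph{separation system} on a group $\G$ consists of a set $T$, a
family $\I$ of subsets of $T$, a family $\U_N\subseteq\U$ for each model
$N$, and a relation
\begin{center}
`$U$ separates $s$ from $t$ at $n$'\qquad
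$(U\in\U;\ s,t\in T;\ n\in\omega)$.
\end{center}
The sets $T$ and $\I$ are counted among the parameters. The relation
must be symmetric in $s$ and $t$ and be preserved when $U$ is shrunk.
The following must also hold.
\begin{enumerate}[label={\rm(S\arabic*)}]
\item For each model $N$, some $t\in T$ is $\I$-generic over $N$. For
  every such $t$, every $s\in T\cap N$ and every $n$, some $U\in\U$
  separates $s$ from $t$ at $n$.
\item Each $\U_N$ is a base at $1$.
\item Let $N_0\in\dots\in N_{k-1}$ be models. Let $U_l\in\U_{N_l}$ for
  $l<k$, with $U_l\in N_{l+1}$ when $l+1<k$. Let $f_l\in N_l$ be finite
  partial functions from $\omega$ to $T$. Then every $Y\subseteq T$ with
  $Y\in N_0$ and $Y\notin\I$ contains an $s\in N_0$ such that $U_l$
  separates $s$ from $f_l(n)$ at $n$, for all $l<k$ and $n\in\dom f_l$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{principle}
Assume \PFA. For every separation system there are $t_\xi\in T$ and
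$U_\xi\in\U$ for $\xi<\omega_1$, and numbers $c(\xi,\eta)\in\omega$ for
$\xi<\eta<\omega_1$, such that
\begin{enumerate}
\item $c(\cdot,\eta)$ is one-to-one for each $\eta$, and
\item $U_\alpha$ separates $t_\xi$ from $t_\eta$ at $c(\xi,\eta)$
  whenever $\xi<\eta<\alpha$.
\end{enumerate}
\end{theorem}

Clause (1) will be used through the following consequence:
\begin{equation}\tag{$*$}
\text{if $\Gamma\subseteq\omega_1$ is uncountable and $m\in\omega$, then
$c(\xi,\eta)\ge m$ for some $\xi<\eta$ in $\Gamma$.}
\end{equation}
To see this, take an $\eta\in\Gamma$ with infinitely many predecessors
in $\Gamma$.

\subsection{Proof of the principle}
Fix a separation system. A condition $p\in\PP$ consists of a finite
$\in$-chain $\NN^p$ of models, objects $U^p_N$ and $t^p_N$ for
$N\in\NN^p$, and numbers $c^p(M,N)\in\omega$ for $M\in N$ in $\NN^p$. We
require:
\begin{enumerate}[label={\rm(P\arabic*)}]
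\item $U^p_N\in\U_N$, and $t^p_N\in T$ is $\I$-generic over $N$;
\item $U^p_M,t^p_M\in N$ whenever $M\in N$ are in $\NN^p$;
\item each $c^p(\cdot,N)$ is one-to-one;
\item if $L\in M\in N$ are in $\NN^p$, then $U^p_N$ separates $t^p_L$
  from $t^p_M$ at $c^p(L,M)$.
\end{enumerate}
Put $q\le p$ if $\NN^q\supseteq\NN^p$ and the data of $q$ extend those
of $p$.

\begin{lemma}\label{extend}
If $p\in\PP$ belongs to a model $N$, then there is a $q\le p$ with
$\NN^q=\NN^p\cup\{N\}$.
\end{lemma}

\begin{proof}
Choose $t^q_N$ by (S1), and let $c^q(\cdot,N)$ be any injection. For
each pair $L\in M$ in $\NN^p$, (S1) gives a neighborhood that separates
$t^p_L$ from $t^p_M$ at $c^p(L,M)$. By (S2), choose $U^q_N\in\U_N$ inside
all of these finitely many neighborhoods.
\end{proof}

\begin{lemma}\label{proper}
$\PP$ is proper.
\end{lemma}

\begin{proof}
Let $\lambda$ be large, and let $M^*\prec H(\lambda)$ be countable and
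contain $\PP$, $\theta$ and the parameters. Let $p\in\PP\cap M^*$. Then
$N=M^*\cap H(\theta)$ is a model containing $p$. Take $q\le p$ with
$N\in\NN^q$. We show that $q$ is $(M^*,\PP)$-generic.

Let $\mathcal E\in M^*$ be dense open, and let $r\le q$ belong to
$\mathcal E$. We must find $r'\in\mathcal E\cap M^*$ compatible with $r$.
Let $r_0$ be the restriction of $r$ to $\NN^r\cap N$. By (P2),
$r_0\in N$. List the other models of $r$ as $N=N_0\in\dots\in N_{k-1}$,
and write $t_l=t^r_{N_l}$ and $U_l=U^r_{N_l}$. Fix $m\in\omega$ larger
than all values of $c^r$.

Let $\mathcal E'$ be the set of all $r'\in\mathcal E$ extending $r_0$
such that
\begin{itemize}
\item $\NN^{r'}$ consists of $\NN^{r_0}$ followed by exactly $k$ models
  $N'_0\in\dots\in N'_{k-1}$, and
\item the order isomorphism of $\NN^{r'}$ onto $\NN^r$ carries $c^{r'}$
  to $c^r$.
\end{itemize}
The second requirement refers only to a finite array of integers, so
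$\mathcal E'\in M^*$. Hence
$$B=\{\langle t^{r'}_{N'_0},\dots,t^{r'}_{N'_{k-1}}\rangle:
r'\in\mathcal E'\}\subseteq T^k$$
belongs to $N$. Since $r\in\mathcal E'$, the set $B$ contains
$\langle t_0,\dots,t_{k-1}\rangle$, which is iteratively $\I$-generic over
$N$. By Lemma~\ref{fubini}, $B\notin\I^{(k)}$.

We choose $s_0,\dots,s_{k-1}\in T\cap N$ recursively, keeping
$B_{\langle s_j:j<i\rangle}\notin\I^{(k-i)}$. At step $i$, the set
$$Y=\{s\in T:B_{\langle s_j:j<i\rangle^\frown s}\notin\I^{(k-i-1)}\}$$
belongs to $N$ and not to $\I$. For each $l<k$ define $f_l$ by
\begin{align*}
f_l(c^r(L,N_i))&=t^r_L &&\text{for }L\in\NN^{r_0},\\
f_l(c^r(N_j,N_i))&=s_j &&\text{for }j<i,\\
f_l(m+ik+j)&=t_j &&\text{for }j<l.
\end{align*}
The arguments on the left are distinct, by (P3) and the choice of $m$.
All the values lie in $N_l$. Let $s_i\in Y\cap N$ be given by (S3).

At the end, $\langle s_0,\dots,s_{k-1}\rangle\in B$. By elementarity
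this is witnessed by some $r'\in\mathcal E'\cap M^*$. Note that
$r'\in N$. Form the union of $r$ and $r'$, and complete it by setting
$$c(N'_i,N_j)=m+ik+j\qquad(i,j<k).$$
The models form an $\in$-chain, and (P1)--(P3) hold.

It remains to check (P4) for a triple that lies in neither $r$ nor $r'$.
Its largest member is some $N_l$, and at least one of the other two is
some $N'_i$. Thus the lower pair has one of the forms
$$(L,N'_i)\text{ with }L\in\NN^{r_0},\qquad
(N'_j,N'_i)\text{ with }j<i,\qquad
(N'_i,N_j)\text{ with }j<l.$$
These are exactly the three cases in the definition of $f_l$ at step
$i$. So the choice of $s_i$, together with the symmetry of the relation,
gives (P4). Therefore $r$ and $r'$ are compatible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{principle}]
By Lemma~\ref{extend}, for each $\alpha<\omega_1$ the conditions having
a model that contains $\alpha$ are dense. Take a filter meeting these
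$\omega_1$ sets. The models occurring in it form an $\in$-chain, on
which $N\mapsto N\cap\omega_1$ is strictly increasing and unbounded in
$\omega_1$. Enumerate the chain increasingly as
$\langle N_\xi:\xi<\omega_1\rangle$, and read off $t_\xi$, $U_\xi$ and $c$
from the filter. Clauses (1) and (2) follow from (P3) and (P4).
\end{proof}

\section{Baire groups under \PFA}

We now state the metrization theorems in full.

\begin{theorem}\label{main}
Assume \PFA. Let $\G$ be a Baire group satisfying one of the following:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\G$ is Fr\'echet;
\item $\G$ is sequential and $\omega$-narrow;
\item $\G$ is a topological vector space of countable tightness.
\end{enumerate}
Then every separable subspace of $\G$ is metrizable. In particular, $\G$
is Fr\'echet.
\end{theorem}

\begin{theorem}\label{tight}
Assume \PFA. If $\G$ is an $\omega$-narrow Baire group of countable
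tightness, then the completion of every separable subgroup of $\G$ is
almost metrizable.
\end{theorem}

\begin{theorem}\label{powers}
Assume \PFA. A separable Baire group whose finite powers are all
countably tight is metrizable.
\end{theorem}

In each proof we fix a countable subgroup $D$ of $\G$, which is one of
the parameters, and turn the failure of the theorem for $D$ into a
separation system. Discrete groups need no discussion, so we assume that
$\G$ has no isolated points.

Call a closed set $Z\subseteq\G$ \emph{$N$-small} if it contains no set
$Px$, where $x\in\G$ and $P\in N$ is a nonempty relatively open subset
of $D$. The next lemma is where tightness enters the verification of
(S3).

\begin{lemma}\label{avoid}
Suppose that $d\ge1$ and that $\G^d$ is countably tight. Let
$N_0\in\dots\in N_{k-1}$ be models. Let $Z_l$ be closed and $N_l$-small
for $l<k$, with $Z_l\in N_{l+1}$ when $l+1<k$. Then every somewhere dense
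$X\subseteq\G^d$ with $X\in N_0$ contains a point of $N_0$ none of whose
coordinates lies in $Z=\bigcup_{l<k}Z_l$.
\end{lemma}

\begin{proof}
We first show that every nonempty open $O\subseteq\G$ in $N_0$ contains a
point of $N_0\setminus Z$. Pick $x\in O\cap N_0$, and put
$$P_0=\{h\in D:hx\in O\},\qquad P_{l+1}=\{h\in P_l:hx\notin Z_l\}.$$
These sets are open in $D$, and $P_l\in N_l$ for $l<k$. Since $1\in P_0$
and $Z_l$ is $N_l$-small, induction shows that they are all nonempty. For
$h\in P_k$ the point $hx$ is as required, because $D\subseteq N_0$.

Now choose in $N_0$ a nonempty open box contained in $\cl X$, and apply
the first paragraph to each of its sides. This gives
$y\in\cl X\cap N_0$ in the open set $(\G\setminus Z)^d$. By countable
tightness and elementarity, $y\in\cl{X_0}$ for some countable
$X_0\subseteq X$ with $X_0\in N_0$. Then $X_0\subseteq N_0$, and $X_0$
meets $(\G\setminus Z)^d$.
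\end{proof}

\begin{lemma}\label{small}
Suppose that $D$ is not metrizable, and let $N$ be a model. Let $\U_N^0$
be the set of those $U\in\U$ for which $U^6$ contains no neighborhood of
$1$ in $D$ that belongs to $N$.
\begin{enumerate}
\item $\U^0_N$ is a base at $1$ and is closed under shrinking in $\U$.
\item If $U\in\U_N^0$ and $g\in\G$, then $\cl Ug$ is $N$-small.
\item Suppose that $\G$ is a topological vector space, $D$ is a
  $\Q$-linear subspace, and $U\in\U_N^0$ is balanced. Then every finite
  union of sets $g+n\cl U$, with $g\in\G$ and $n$ a positive integer, is
  $N$-small.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $N$ is countable and $D$ is not first countable.

Let $P\in N$ be nonempty and open in $D$. Then $PP^{-1}\in N$ is a
neighborhood of $1$ in $D$. If $Px\subseteq\cl Ug$, then
$PP^{-1}\subseteq\cl U\,\cl U\subseteq U^4$. This proves (2).

For (3), write $U^{[j]}$ for the sum of $j$ copies of $U$. As $U$ is
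balanced and absorbing and $\cl U\subseteq U^{[2]}$, the given union lies
in $mU^{[3]}$ for a large enough integer $m$. If it contained $P+x$, then
$U^{[6]}$ would contain $\frac1m(P-P)$. This is a neighborhood of $0$ in
$D$ that belongs to $N$.
\end{proof}

The next lemma is a theorem of ZFC.

\begin{lemma}\label{null}
Let $\G$ be a Baire group that is either Fr\'echet, or sequential and
$\omega$-narrow. Then for every model $N$ there is a null sequence that
is iteratively generic over $N$.
\end{lemma}

\begin{proof}
Suppose first that $\G$ is Fr\'echet. Starting with $M_0=N$, choose a
null sequence $S_i$ of points generic over $M_i$, and then a model
$M_{i+1}\supseteq M_i$ with $S_i\in M_{i+1}$. Points generic over a model
lie outside it, so the $S_i$ are nontrivial and pairwise disjoint. By
Proposition~\ref{facts}(2), there are $i_0<i_1<\cdots$ and
$t_j\in S_{i_j}$ with $t_j\to1$. The models $M_{i_j}$ witness that this
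sequence is iteratively generic.

Now suppose that $\G$ is sequential and $\omega$-narrow. Choose
increasing models $M_\xi\supseteq N$ and points $x_\xi\in M_{\xi+1}$
generic over $M_\xi$, for $\xi<\omega_1$. The $x_\xi$ are distinct, so
the set $\{x_\xi x_\eta^{-1}:\xi<\eta\}$ omits $1$ and has $1$ in its
closure. It is therefore not closed, and contains a one-to-one convergent
sequence $a_i=x_{\xi_i}x_{\eta_i}^{-1}$ with $\xi_i<\eta_i$.

After passing to a subsequence, one of two cases occurs.
\begin{itemize}
\item The $\eta_i$ are strictly increasing. Inversion and translation by
  an element of a model preserve genericity over that model. So $a_i$ is
  generic over $M_{\eta_i}$ and belongs to $M_{\eta_i+1}$.
\item The $\eta_i$ are constant and the $\xi_i$ are strictly increasing.
  Then $\langle x_{\xi_i}\rangle$ converges.
\end{itemize}
In either case we have a convergent sequence $\langle b_i\rangle$ that is
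iteratively generic over $N$, with witnesses $M'_i$, say. Then
$t_i=b_{2i}^{-1}b_{2i+1}$ is a null sequence, and it is iteratively
generic with witnesses $M'_{2i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, cases {\rm(a)} and {\rm(b)}]
In both cases $\G$ is countably tight. Suppose that $D$ is a countable
subgroup that is not metrizable. Let $T$ be the set of null sequences,
and write $Y\rs n=\{s\rs n:s\in Y\}$. Put $\U_N=\U_N^0$ and
$$\I=\{Y\subseteq T:Y\rs n\in\nwd^{(n)}\text{ for some }n\}.$$
Say that $U$ separates $s$ from $t$ at $n$ if $s(n)t(n)^{-1}\notin U$.

By Lemmas~\ref{fubini} and~\ref{null}, there is an $\I$-generic element
of $T$ over every model. An induction on $n$ shows that every subset of
$\{\sigma\in\G^{n+1}:\sigma(n)=g\}$ belongs to $\nwd^{(n+1)}$. Hence, if
$t$ is $\I$-generic over $N$ and $s\in T\cap N$, then $t(n)\ne s(n)$ for
all $n$. This gives (S1), and (S2) is Lemma~\ref{small}(1).

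Given the data of (S3), choose $n$ above all the domains of the $f_l$.
Then $B=Y\rs n$ belongs to $N_0$ and not to $\nwd^{(n)}$. We construct
$\sigma\in\G^n\cap N_0$ one term at a time, keeping
$B_{\sigma\rs i}\notin\nwd^{(n-i)}$. At step $i$, the set
$$X=\{x\in\G:B_{(\sigma\rs i)^\frown x}\notin\nwd^{(n-i-1)}\}$$
is somewhere dense and belongs to $N_0$. Let
$Z_l=\cl{U_l}\cdot f_l(i)(i)$ if $i\in\dom f_l$, and $Z_l=\varnothing$
otherwise. By Lemmas~\ref{avoid} and~\ref{small}(2), we can choose
$\sigma(i)\in X\cap N_0$ outside every $Z_l$. In the end $\sigma\in B$,
so $\sigma$ extends to some $s\in Y\cap N_0$. This proves (S3).

Apply Theorem~\ref{principle}, and put
$$A=\{t_\xi(n)\,t_\eta(n)^{-1}:\xi<\eta<\omega_1,\ n=c(\xi,\eta)\}.$$
Each countable subset of $A$ is disjoint from some $U_\alpha$. On the
other hand, let $V\in\U$. There are an uncountable $\Gamma$ and an $m$
such that $t_\xi(n)\in V$ for all $\xi\in\Gamma$ and $n\ge m$. By $(*)$,
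$A$ meets $V^2$. So $1\in\cl A$, which contradicts countable tightness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, case {\rm(c)}]
Suppose that some countable subgroup is not metrizable, and let $D$ be
its $\Q$-linear span. Put $T=\G$ and $\I=\nwd$, and let $\U_N$ consist of
the balanced members of $\U_N^0$. Say that $U$ separates $s$ from $t$ at
$n$ if $s-t\notin(n+1)U$.

Condition (S1) holds because $\G$ is Baire and has no isolated points,
and (S2) follows from Lemma~\ref{small}(1). For (S3), apply
Lemmas~\ref{avoid} and~\ref{small}(3) to $X=Y$ and
$$Z_l=\bigcup_{n\in\dom f_l}\bigl(f_l(n)+(n+1)\cl{U_l}\bigr).$$

Apply Theorem~\ref{principle}, and put
$$A=\Bigl\{\frac{t_\xi-t_\eta}{c(\xi,\eta)+1}:\xi<\eta<\omega_1\Bigr\}.$$
Again each countable subset of $A$ misses some $U_\alpha$. If $V\in\U$ is
balanced, then for some $m$ uncountably many $t_\xi$ lie in $mV$. By
$(*)$, $A$ meets $V+V$. Thus $0\in\cl A$, a contradiction.
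\end{proof}

\begin{proof}[Proof of Theorem~\ref{tight}]
It suffices to treat a countable subgroup $D$. Its completion is its
closure $\widehat D$ in $\widehat\G$. Let $\U_N$ consist of those
$U\in\U$ such that no nonempty relatively open subset of $D$ that belongs
to $N$ is covered by finitely many right translates of $\cl U$. This
family is closed under shrinking.

Suppose that every $\U_N$ is nonempty, so that (S2) holds. Put $T=\G$ and
$\I=\nwd$. Say that $U$ separates $s$ from $t$ at $n$ if
$st^{-1}\notin U$, regardless of $n$. Condition (S1) holds as before, and
(S3) is Lemma~\ref{avoid} for
$Z_l=\bigcup_{n\in\dom f_l}\cl{U_l}f_l(n)$. Apply
Theorem~\ref{principle}. No countable subset of
$A=\{t_\xi t_\eta^{-1}:\xi<\eta\}$ has $1$ in its closure. But the
$t_\xi$ are distinct and $\G$ is $\omega$-narrow, so $1\in\cl A$. This is
a contradiction.

Hence $\U_N=\varnothing$ for some model $N$. Choose symmetric open
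neighborhoods $P_n$ of $1$ in $D$, with $P_{n+1}^2\subseteq P_n$, such
that every neighborhood of $1$ in $D$ that belongs to $N$ contains one of
them. Every nonempty open subset of $D$ in $N$ has a right translate that
is such a neighborhood. So for each $U\in\U$, some $P_n$ is covered by
finitely many right translates of $\cl U$.

Let $F_n$ be the closure of $P_n$ in $\widehat D$. The set
$C=\bigcap_nF_n$ is a closed subgroup. Each $F_n$ is a neighborhood of
$C$ in $\widehat D$, since it contains $F_{n+1}C$. For every neighborhood
$W$ of $1$ in $\widehat\G$, some $F_n$ is covered by finitely many right
translates of $W$. As $F_n$ is symmetric, it is also covered by finitely
many left translates of $W^{-1}$.

It follows that every ultrafilter on $\widehat D$ containing all the
$F_n$ is Cauchy in the two-sided uniformity, and so converges to a point
of $C$. In particular $C$ is compact. Moreover, every open $O\supseteq C$
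contains some $F_n$, since otherwise the sets $F_n\setminus O$ would
extend to such an ultrafilter. Thus $C$ has countable character in
$\widehat D$.
\end{proof}

For Theorem~\ref{powers} there may be no convergent sequences to work
with. Martin's Axiom, which follows from \PFA, provides a substitute.

\begin{lemma}\label{mutual}
Assume Martin's Axiom. Let $\G$ be a separable, countably tight Baire
group with $\widehat\G$ almost metrizable. For every model $N$ there is a
$t\in\G^\omega$ whose range has $1$ in its closure and such that, for each
$n\ge1$, $t\rs n$ lies in no nowhere dense subset of $\G^n$ belonging to
$N$.
\end{lemma}

\begin{proof}
Enlarging $N$ if necessary, assume that it contains $\widehat\G$, a
countable dense subgroup $D$ of $\G$, a compact subgroup
$C\subseteq\widehat\G$, and a sequence of neighborhoods witnessing that
$C$ has countable character. Let $V_0\supseteq V_1\supseteq\cdots$ be open
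neighborhoods of $1$ in $\widehat\G$, each in $N$, that are cofinal among
the neighborhoods in $N$. Then
$K=\bigcap_nV_n=\bigcap_n\cl{V_n}$ is a closed subgroup of $C$.

The subgroup $K$ is normal. Indeed, given $g\in\widehat\G$ and $n$, take a
symmetric neighborhood $W\in N$ with $W^3\subseteq V_n$, and write
$g\in Wd$ with $d\in D$. Since $K\subseteq d^{-1}Wd$, we get
$gKg^{-1}\subseteq V_n$.

Every open $O\supseteq K$ contains some $V_n$. By compactness,
$C\cap\cl{V_m}\subseteq O$ for some $m$. The open set
$O\cup(\widehat\G\setminus\cl{V_m})$ then contains $C$, and so contains
$V_n$ for some $n\ge m$. Hence $V_n\subseteq O$. Consequently
$Q=\widehat\G/K$ is second countable. If $\pi$ is the quotient map, the
sets $\pi[V_nd]$ with $n\in\omega$ and $d\in D$ form a base.

If $B\in N$ is nowhere dense in $\G^n$, then its image $\pi^n[B]$ is
nowhere dense in $Q^n$. To see this, consider a box
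$\prod_i\pi[V_md_i]$. By elementarity, there are an open neighborhood
$W\in N$ of $1$ and points $e_i\in D$ such that
$$\prod_iW^2e_i\subseteq\Bigl(\prod_iV_md_i\Bigr)\setminus B.$$
As $K\subseteq W$, the smaller box $\prod_i\pi[We_i]$ misses $\pi^n[B]$.

Choose a countable family $\B$ of closed nowhere dense subsets of the
spaces $Q^n$, $n\ge1$, with the following properties.
\begin{itemize}
\item It contains the closures of all the images $\pi^n[B]$ above.
\item It is closed under permutations of coordinates.
\item If $F\in\B$, $F\subseteq Q^{n+1}$, $n\ge1$, and $O$ is a basic open
  set, then the closed nowhere dense set
  $\{u\in Q^n:\{u\}\times O\subseteq F\}$ belongs to $\B$.
\end{itemize}
Thus, if $u\in Q^n$ avoids all members of $\B$, then the section $F_u$ is
nowhere dense for every $F\in\B$ with $F\subseteq Q^{n+1}$. This also
holds for the empty sequence $u$.

Since $\G$ is separable and regular, it has a base
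$\{O_\zeta:\zeta<\C\}$ of nonempty sets. We choose $z_\zeta\in O_\zeta$
recursively, so that every tuple
$\langle\pi(z_{\zeta_1}),\dots,\pi(z_{\zeta_n})\rangle$ with distinct
indices avoids all members of $\B$. At stage $\zeta$, the point
$\pi(z_\zeta)$ must avoid fewer than $\C$ nowhere dense sections $F_u$. By
Martin's Axiom, their union is meager in the second countable space $Q$.
The map $\pi$ is open and continuous and $\G$ is dense in $\widehat\G$, so
the preimage of this union is meager in $\G$. As $\G$ is Baire, $z_\zeta$
can be chosen.

The set $\{z_\zeta:\zeta<\C\}$ is dense. By countable tightness, it has a
countably infinite subset with $1$ in its closure. Any one-to-one
enumeration $t$ of this subset is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{powers}]
Suppose that $\G$ is not metrizable, and let $D$ be a countable dense
subgroup. Then $D$ is not metrizable either. By Theorem~\ref{tight},
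$\widehat\G$ is almost metrizable.

Let $T$ be the set of sequences in $\G$ whose range has $1$ in its
closure. Put $\U_N=\U_N^0$ and
$$\I=\{Y\subseteq T:Y\rs n\text{ is nowhere dense in }\G^n
\text{ for some }n\ge1\}.$$
This time, say that $U$ separates $s$ from $t$ at $n$ if there is no
$m\le n$ with both $s(m)\in U$ and $t(m)\in U$.

Lemma~\ref{mutual} provides $\I$-generic elements of $T$. No term of such
an element equals $1$, so (S1) holds. Condition (S2) is
Lemma~\ref{small}(1). For (S3), choose $d\ge1$ above all the domains of
the $f_l$, and apply Lemma~\ref{avoid} to $X=Y\rs d$ and $Z_l=\cl{U_l}$.
We obtain an $s\in Y\cap N_0$ whose first $d$ terms lie outside every
$U_l$, as required.

Apply Theorem~\ref{principle}, and put
$$A=\{\langle t_\xi(m),t_\eta(m)\rangle:\xi<\eta<\omega_1,\
m\le c(\xi,\eta)\}\subseteq\G\times\G.$$
Each countable subset of $A$ misses some $U_\alpha\times U_\alpha$. Given
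$V\in\U$, there is an $m$ such that $t_\xi(m)\in V$ for uncountably many
$\xi$. By $(*)$, $A$ meets $V\times V$. So $\G\times\G$ is not countably
tight, a contradiction.
\end{proof}

We collect the principal consequences.

\begin{corollary}\label{cor}
Assume \PFA.
\begin{enumerate}
\item A separable Baire group is metrizable if and only if it is
  sequential, if and only if its finite powers are countably tight.
\item A topological group is Polish if and only if it is separable,
  complete, Baire and countably tight.
\item Every pseudocompact sequential group is Fr\'echet, and is compact
  and metrizable if it is separable.
\item Every separable, sequentially complete, Fr\'echet locally convex
  space is metrizable.
\item If $C_p(X)$ is Baire and countably tight, then it is Fr\'echet, and
  every continuous real-valued function on $X$ has countable range.
\end{enumerate}
\end{corollary}

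\begin{proof}
Part (1) follows from Theorems~\ref{main}(b) and~\ref{powers}.

In (2), necessity is standard. For sufficiency, Theorem~\ref{tight} gives
a compact subgroup $C$ of countable character in $\G$ itself. It is
countably tight, hence metrizable. A point of countable character in a
compact set of countable character has countable character in the whole
space \cite[3.1.E]{En}. So $\G$ is metrizable. Being complete and
separable, it is Polish.

Pseudocompact groups are precompact and Baire, so (3) follows from
Theorem~\ref{main}(b). Part (4) follows from Proposition~\ref{facts}(3)
and Theorem~\ref{main}(a).

For (5), apply Theorem~\ref{main}(c). If $Y\subseteq\R$ is a continuous
image of $X$, then the separable space $C_p(Y)$ embeds in $C_p(X)$. It is
therefore metrizable, and so $Y$ is countable.
\end{proof}

Gabriyelyan, Osipov and Reznichenko \cite{GOR} recently constructed in
ZFC a Baire locally convex space that is not even
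$\kappa$-Fr\'echet--Urysohn, a property weaker than being Fr\'echet. By
Theorem~\ref{main}(c), under \PFA\ no such space is countably tight.

\section{Examples, final remarks, and questions}

Neither category nor tightness can be omitted from our theorems. Under
\PFA, a countable dense subgroup of $2^{\omega_1}$ is not metrizable,
while all of its finite powers are Fr\'echet. The space $\R^{\omega_1}$
is separable, complete and Baire.

The first example shows that some set-theoretic assumption is needed.
Its space is Baire by Proposition~\ref{facts}(3) and has no nontrivial
compact subgroups. So it violates all three cases of Theorem~\ref{main},
as well as Theorems~\ref{tight} and~\ref{powers}. Provided \PFA\ is
consistent, the conclusions of these theorems are therefore independent
of ZFC.

\begin{example}\label{diamond}
Assuming $\diamondsuit$, there is a separable complete locally convex
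space that is not metrizable and all of whose finite powers are
Fr\'echet.
\end{example}

\begin{proof}
A \emph{weight} is a sequence $a\in[0,\infty)^\omega$. For a family $\A$
of weights containing the constant weight $1$, let
$$c_0(\A)=\{x\in\R^\omega:a_nx_n\to0\text{ for all }a\in\A\},$$
with the seminorms $\|x\|_a=\sup_na_n|x_n|$ for $a\in\A$. This is a
complete locally convex space. It is separable, since the finitely
supported vectors are dense, and it is metrizable when $\A$ is countable.

Enumerate $\bigcup_{d\ge1}(\R^\omega)^d$ as $\{x^\beta:\beta<\omega_1\}$.
By $\diamondsuit$, fix sets $B_\alpha\subseteq\{x^\beta:\beta<\alpha\}$
such that every $B\subseteq\{x^\beta:\beta<\omega_1\}$ satisfies
$B\cap\{x^\beta:\beta<\alpha\}=B_\alpha$ for stationarily many $\alpha$.
We construct increasing countable families $\A_\alpha$ of weights and
increasing countable sets $E_\alpha\subseteq c_0(\A_\alpha)$. Begin with
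$\A_0=\{1\}$ and $E_0=\{0\}$, and take unions at limit stages.

At stage $\alpha$, suppose that for some $d$ the set $B_\alpha$ lies in
$c_0(\A_\alpha)^d$ and has $0$ in its closure there. Choose a sequence
$y^k\in B_\alpha$ converging to $0$ in that space. Let $w^\alpha$ be the
coordinatewise supremum of the absolute values of all $d$ components of
all the $y^k$. Then $w^\alpha\in c_0(\A_\alpha)$, because for each
$a\in\A_\alpha$ and $\varepsilon>0$ only finitely many of these components
have $\|\cdot\|_a\ge\varepsilon$. Put
$E_{\alpha+1}=E_\alpha\cup\{w^\alpha\}$. If $B_\alpha$ is not of this form,
put $E_{\alpha+1}=E_\alpha$.

Next list $\A_\alpha$ as $\{a^i:i\in\omega\}$ and $E_{\alpha+1}$ as
$\{v^i:i\in\omega\}$, allowing repetitions. Choose $n_1<n_2<\cdots$ so
that the numbers $\beta_k=k\bigl(1+\sum_{i\le k}a^i_{n_k}\bigr)$ satisfy
$$\beta_k\sum_{i\le k}|v^i_{n_k}|<1/k.$$
Let $b^\alpha$ be the weight with value $\beta_k$ at $n_k$ and value $0$
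elsewhere, and put $\A_{\alpha+1}=\A_\alpha\cup\{b^\alpha\}$. Then
$E_{\alpha+1}\subseteq c_0(\A_{\alpha+1})$. If $e_n$ denotes the $n$-th
unit vector, the vectors $e_{n_k}/\beta_k$ tend to $0$ in every seminorm
from $\A_\alpha$, but have $\|\cdot\|_{b^\alpha}$ equal to $1$.

Let $E=c_0(\bigcup_\alpha\A_\alpha)$. It contains every $E_\alpha$. By the
choice of the $b^\alpha$, no countable family of its defining seminorms
generates its topology, so $E$ is not metrizable.

Suppose that $B\subseteq E^d$ and $0\in\cl B$. For a closed unbounded set
of $\alpha$, the set $B\cap\{x^\beta:\beta<\alpha\}$ has $0$ in its closure
in $c_0(\A_\alpha)^d$. For one such $\alpha$, this set equals $B_\alpha$.
The components of the vectors $y^k\in B$ chosen at stage $\alpha$ tend to
$0$ coordinatewise and are dominated by $w^\alpha\in E$. Hence they tend to
$0$ in every seminorm of $E$. So $E^d$ is Fr\'echet.
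\end{proof}

Separability cannot be omitted from Corollary~\ref{cor}(4), even for
complete spaces. The next example is elementary and may be known.

\begin{example}
There is, in ZFC, a complete Fr\'echet locally convex space that has a
continuous norm and is not metrizable.
\end{example}

\begin{proof}
Let $E$ consist of those $x\in\ell_1(\omega_1\times\omega)$ for which
$$p_\alpha(x)=\sum_n(n+1)|x(\alpha,n)|<\infty\qquad
\text{for all }\alpha<\omega_1.$$
Give $E$ the topology generated by $\|\cdot\|_1$ and the $p_\alpha$. It is
a closed subspace of a product of Banach spaces, so it is complete. For
each $\alpha$, the vectors $e_{(\alpha,n)}/(n+1)$ tend to $0$ in all the
defining seminorms except $p_\alpha$. So $E$ is not metrizable.

Let $0\in\cl A$. Every vector has countable support. By closing off, we
find a $\delta<\omega_1$ and a set $A_0\subseteq A$, supported on
$\delta\times\omega$, that has $0$ in its closure for $\|\cdot\|_1$ and the
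$p_\alpha$ with $\alpha<\delta$. The remaining seminorms vanish on $A_0$.
Hence some sequence in $A_0$ converges to $0$ in $E$.
\end{proof}

The main question left open is whether finite powers are needed in
Theorem~\ref{powers}.

\begin{question}
Does \PFA\ imply that every separable Baire group of countable tightness
is metrizable?
\end{question}

By our results, a counterexample would be neither sequential nor complete.
Its completion would be almost metrizable, and one of its finite powers
would have uncountable tightness. We do not know the answer even for
precompact groups.

In the proof of Theorem~\ref{main}(b), $\omega$-narrowness is used only to
obtain the sequence in Lemma~\ref{null}.

\begin{question}
Does \PFA\ imply that every sequential Baire group is Fr\'echet?
\end{question}

Finally, we do not know how much of \PFA\ is needed.

\begin{question}
Do Theorems~\ref{main}--\ref{powers} follow from
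$\mathsf{MA}_{\omega_1}$? Can the conclusion of Theorem~\ref{main}{\rm(c)}
be shown consistent without large cardinals?
\end{question}

\end{document}
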